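\documentclass[oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\tn}[1]{\|#1\|_{\TT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Dynamical exponents of frustration-free Hamiltonians]{Dynamical exponents of frustration-free Hamiltonians: theta functions and arithmetical classes of real numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rate $L^{-z}$ at which the spectral gap of a translation-invariant frustration-free Hamiltonian can close on a torus of side $L$. In dimension one, we use theta functions to construct, for every $k\ge1$, a nearest-neighbor chain with a unique ground state and gap of order $L^{-1-2/k}$. We also show that every $z>1$ is the upper exponent of such a chain. In dimension $d\ge2$ we determine all exponents of interactions with algebraic coefficients: they are the non-negative limits of computable sequences.
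\end{abstract}

\maketitle

\section{Introduction}

A \emph{quantum spin system} places a finite-dimensional Hilbert space at each site of a lattice, and is governed by a Hamiltonian which is a sum of translates of local terms. It is \emph{frustration-free} if some state minimizes all the terms at once. When the spectral gap on a torus of side $L$ behaves like $L^{-z}$, the number $z$ is called the \emph{dynamical exponent}.

Conformally invariant critical points have $z=1$, whereas the familiar gapless frustration-free models have $z\ge2$. With free boundary conditions there is a theorem behind this. Finite-size criteria going back to Knabe \cite{Kn} give inverse-square upper bounds on the gap \cite{GM,An,LL}. As noted in \cite{LL}, they do not bound the gap on the torus. Masaoka, Soejima and Watanabe conjectured that $z\ge 2$ holds there as well \cite{MSW1}. They proved it for nearest-neighbor interactions between qubits, using \cite{BG}, and for systems with power-law ground-state correlations \cite{MSW2}, using \cite{GH}.

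In this paper we ask which exponents actually occur. For $d\ge2$ and algebraic coefficients we give a complete answer, in which computability is the only restriction (Theorem \ref{thm:high}). Most of our work concerns $d=1$. There we obtain gaps of exact order $L^{-1-2/k}$ for every $k$, and every upper exponent greater than $1$ (Theorem \ref{thm:one}). In particular, the bound $z\ge2$ fails even for translation-invariant chains with a unique ground state.

In both constructions the low-lying states are finite droplets in a product vacuum. The difficulty is to give enough energy to states in which the interior of a droplet covers the whole torus. In the plane an aperiodic tile set does this. On the line no classical rule can, since every non-empty one-dimensional shift of finite type has a periodic point. Our substitute is a chain whose ground states follow an irrational rotation of an elliptic curve. It is frustration-free on every interval, and finitely many copies of it have energy at least $L^{-1-\varepsilon}$ on every large ring.

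Product vectors of this kind appear in Baxter's work on the eight-vertex model \cite{Ba}, and as point modules of twisted homogeneous coordinate rings \cite{ATV}. Tilings were used to build Hamiltonians in \cite{GI,CPW}. Section \ref{sec:high} uses the scheme by which entropies \cite{HM} and growth exponents \cite{Me} of shifts of finite type were classified: a slow computation, drawn inside a tiling, controls a sparse set of active sites.

\section{Dynamical exponents}

An \emph{interaction} on $\ZZ^d$ consists of a finite-dimensional Hilbert space $V$ and positive semidefinite operators $h^{(1)},\dots,h^{(d)}$ on $V\otimes V$, not all zero. For $L\ge3$ put
$$H_L=\sum_{x\in(\ZZ/L\ZZ)^d}\ \sum_{i=1}^d h^{(i)}_{x,x+e_i}.$$
The interaction is \emph{frustration-free} if $\ker H_L\neq0$ for every $L$. Its \emph{gap} $\gamma_L$ is the least positive eigenvalue of $H_L$. The \emph{upper} and \emph{lower dynamical exponents} are
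$$\overline z=\limsup_{L\to\infty}\frac{\log(1/\gamma_L)}{\log L},\qquad
\underline z=\liminf_{L\to\infty}\frac{\log(1/\gamma_L)}{\log L}.$$
If they agree, their common value is the \emph{dynamical exponent}. We say that the interaction \emph{has a vacuum} if there is a vector $|0\rangle\in V$ whose tensor power spans $\ker H_L$ for all large $L$.

\begin{lem}\label{lem:inv}
The exponents lie in $[0,\infty]$ and depend only on the kernels of the $h^{(i)}$.
\end{lem}

\begin{proof}
The subspace $\ker H_L$ is proper and non-zero, so for some site $x$ it is not invariant under all operators at $x$. Let $H'$ be the sum of the terms involving $x$. Then $\ker(H_L-H')$ strictly contains $\ker H_L$. A unit vector in the first space orthogonal to the second shows that $\gamma_L\le\|H'\|$, which is bounded in $L$. For the second claim, positive semidefinite matrices with the same kernel are bounded by multiples of each other.
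\end{proof}

An interaction on $\ZZ^d$ gives one in each higher dimension, by taking the extra $h^{(i)}$ to be zero. This preserves $\gamma_L$ and the vacuum.

We write $\tn{x}$ for the distance from $x\in\RR^k$ to $\ZZ^k$ in the maximum norm. The notation $a\asymp b$ means that $a/b$ is bounded above and below by positive constants. Inner products are antilinear in the first variable.

\section{Three basic examples}

\subsection{A biased particle}\label{ss:particle}
Let $\lambda_m$ be the least eigenvalue of the form
\begin{equation}\label{eq:form}
|\psi_m|^2+\sum_{j<m}|\psi_j-2\psi_{j+1}|^2
\end{equation}
on $\CC^m$. Put $\epsilon_m=\psi_m$ and $\epsilon_j=\psi_j-2\psi_{j+1}$ for $j<m$. Then $\psi_j=\sum_{i\ge j}2^{i-j}\epsilon_i$, so $\|\psi\|\le2^m\|\epsilon\|$. Together with the test vector $\psi_j=2^{m-j}$, this gives
\begin{equation}\label{eq:particle}
4^{-m}\le\lambda_m\le4^{1-m}.
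\end{equation}

\subsection{A twisted ferromagnet}\label{ss:ferro}
For $b\in\RR$ let $D=\operatorname{diag}(1,e^{2\pi ib})$, and let $a=(1,1)/\sqrt2$. Let $f$ be the projection of $\CC^2\otimes\CC^2$ onto the orthogonal complement of all vectors $u\otimes Du$. Write $q_u$ for the projection of $\CC^2$ onto $u^\perp$. On $s\ge1$ spins put
$$F_s^b=(q_a)_1+\sum_{j<s}f_{j,j+1}+(q_{D^{-1}a})_s.$$

\begin{lem}\label{lem:ferro}
The least eigenvalue $E$ of $F_s^b$ satisfies $E\asymp\tn{sb}^2/s$, with absolute constants.
\end{lem}

\begin{proof}
Conjugate spin $j$ by $D^{j-1}$. Then $f_{j,j+1}$ becomes $(1-S_j)/2$, where $S_j$ exchanges spins $j$ and $j+1$. The last term becomes $(q_{a'})_s$ with $a'=D^{-s}a$. The angle $\vartheta\in[0,\pi/2]$ between the lines through $a$ and $a'$ is $\pi\tn{sb}$.

Let $\psi$ be a unit eigenvector for $E$. Then $\sum_j\|(1-S_j)\psi\|\le2\sqrt{sE}$. The product of the $S_j$ in a suitable order carries spin $s$ to position $1$, so
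$$\|(q_{a'})_1\psi\|\le\sqrt E+2\sqrt{sE}.$$
Also $\|(q_a)_1\psi\|\le\sqrt E$ and $q_a+q_{a'}\ge1-\cos\vartheta$. Hence $10sE\ge1-\cos\vartheta$.

For $s\ge2$, a product state turning from $a$ to $a'$ in equal steps has energy at most $\vartheta^2/(2(s-1))$. For $s=1$ the state $a$ has energy at most $\vartheta^2$.
\end{proof}

\subsection{A chain of theta functions}\label{ss:theta}
For $w=(x,y)$ and $w'=(x',y')$ in $\RR^2$, put $w^\perp=(y,-x)$, $\omega(w,w')=yx'-xy'$ and
$$g_n(w,w')=\exp\big(-\tfrac{\pi n}2|w-w'|^2+\pi in\,\omega(w,w')\big).$$
Define $e_n(w)\in\CC^n$, with coordinates indexed by $r\in\ZZ/n\ZZ$, by
$$e_n(w)_r=(2/n)^{1/4}\sum_{m\equiv r}\exp\big(-\tfrac\pi n(m-ny)^2+2\pi imx-\pi inxy\big).$$
The following identities are forms of classical facts on theta functions.

\begin{lem}\label{lem:theta}
\begin{enumerate}
\item For $\lambda\in\ZZ^2$, the vector $e_n(w+\lambda)$ is a unimodular multiple of $e_n(w)$. Moreover $n\int_{[0,1]^2}|e_n(w)\rangle\langle e_n(w)|\,dw=1$.
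\item The unitary $W=\operatorname{diag}(e^{2\pi ir/n})$ satisfies $We_n(x,y)=e^{\pi iy}e_n(x+\frac1n,y)$.
\item We have $\ip{e_n(w)}{e_n(w')}=g_n(w,w')R_n(\zeta)$, where $\zeta=\frac12(w+w')^\perp+\frac i2(w'-w)$ and
$$R_n(\zeta)=\sum_{\lambda\in\ZZ^2}(-1)^{n\lambda_1\lambda_2}\exp\big(-\tfrac{\pi n}2|\lambda|^2+2\pi in\,\lambda\cdot\zeta\big).$$
The contribution of $\lambda$ to the inner product has modulus $e^{-\pi n|w'-w+\lambda|^2/2}$.
\item Let $a_1,\dots,a_\ell\in\RR^2$ have mean $c$, and let $n=N\ell$. There is a linear map $B$ such that $Be_n(w+c)=\bigotimes_je_N(w+a_j)$ for all $w$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim of (1), and (2), are read off the definition. For the integral, integrate first in $x$ and then in $y$.

For (3), write the summation index in $e_n(w')$ as $m-n\lambda_2$ and apply Poisson summation in $m$. The term indexed by $\lambda$ has the stated modulus. Its argument is $\pi n$ times
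$$(y+y'+\lambda_2)(x'-x+\lambda_1)-2\lambda_2x'+xy-x'y'
=\omega(w,w')+\lambda\cdot(w+w')^\perp+\lambda_1\lambda_2.$$

For (4) we may assume $c=0$. Write $a_j=(\alpha_j,\beta_j)$, expand the product and group the terms by $K=\sum m_j$. The coordinate $(r_1,\dots,r_\ell)$ becomes a fixed constant times
$$\sum_Kb_K\exp\big(-\tfrac\pi n(K-ny)^2+2\pi iKx-\pi inxy\big),$$
where
$$b_K=\sum_{m_j\equiv r_j,\ \sum m_j=K}\exp\Big(-\tfrac\pi N\sum_j(m_j-N\beta_j-\tfrac K\ell)^2+2\pi i\sum_jm_j\alpha_j\Big).$$
Adding $N$ to every $m_j$ shows that $b_{K+n}=b_K$. So this coordinate is a linear function of $e_n(w)$.
\end{proof}

Call $\tau=(\alpha,\theta)\in\RR^2$ \emph{Diophantine} if there are $c,C>0$ with $\tn{\lambda\cdot\tau}\ge c|\lambda|^{-C}$ for all non-zero $\lambda\in\ZZ^2$. The \emph{theta chain} with parameters $(N,\tau)$ has site space $\CC^N$. Its interaction $h$ is the projection onto the orthogonal complement of all vectors $e_N(w)\otimes e_N(w+\tau)$.

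On an interval, each product state $\bigotimes_je_N(w+j\tau)$ has zero energy. On a ring of length $L$ these states fail to close up, by the amount $L\tau$. We shall prove that no entangled state can repair this cheaply.

\begin{prop}\label{prop:ring}
Let $\kappa>2$, let $\tau=(\alpha,\theta)$ be Diophantine, and let $N$ be sufficiently large. There is $c>0$ such that, for all large $L$ with $\delta:=\tn{L\theta}\ge L^{-1/4}$, the theta chain on a ring of length $L$ has ground-state energy at least $c\,\delta^{2+\kappa}L^{-\kappa/2}$.
\end{prop}

\section{Exponents in dimension one}

\subsection{Statement of the theorem}

\begin{thm}\label{thm:one}
\begin{enumerate}
\item For every integer $k\ge1$ there is a frustration-free interaction on $\ZZ$, with a vacuum, such that $\gamma_L\asymp L^{-1-2/k}$.
\item Every $z\in(1,\infty]$ is the upper dynamical exponent of a frustration-free interaction on $\ZZ$ with a vacuum.
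\end{enumerate}
\end{thm}

The main step is Proposition \ref{prop:ring}, and its proof has three parts. First we show that the ground states of an interval look like the theta vectors of a single site of higher level. From this we deduce that the gap on an interval of length $\ell$ is at least $\ell^{-\kappa}$. Finally we attach to each interval an operator which reads off the coordinate $y$ of $w$, and compare these readings around the ring.

\subsection{Ground states of an interval}

Fix a Diophantine $\tau$. If $|\operatorname{Im}\zeta|_\infty\le\frac18$, the term $\lambda$ of $R_N(\zeta)$ has modulus at most $e^{-\pi N|\lambda|_1/4}$. So for large $N$ the function $\log R_N$ is holomorphic on this strip, and is $O(e^{-\pi N/4})$ there. Hence
\begin{equation}\label{eq:fourier}
\log R_N(\zeta)=\sum_{\lambda\in\ZZ^2}a_\lambda e^{2\pi iN\lambda\cdot\zeta},\qquad |a_\lambda|\le Ce^{-\pi N(1+|\lambda|_1)/4}.
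\end{equation}
The coefficient $a_0$ is real, since $R_N>0$ on $\RR^2$. Put $v=e^{-a_0/2}e_N$.

For a finite interval $I\subset\ZZ$, let $n_I=N|I|$, and let $c_I$ be the mean of the points $j\tau$, $j\in I$. Put
$$\Psi_I(w)=\bigotimes_{j\in I}v(w+j\tau),\qquad f_I(w)=e_{n_I}(w+c_I).$$
Let $G_I$ be the span of the vectors $\Psi_I(w)$, and $P_I$ the projection onto $G_I$. By Lemma \ref{lem:theta}(4), there is a linear map $B_I$ from $\CC^{n_I}$ onto $G_I$ with $B_If_I(w)=\Psi_I(w)$. Note that $G_{I\cup J}\subset G_I\otimes G_J$ for adjacent intervals, and that $h_{j,j+1}=1-P_{\{j,j+1\}}$.

\begin{lem}\label{lem:overlap}
There is $\eta=\eta(N)$, tending to $0$ as $N\to\infty$, such that for large $N$ and every interval $I$ the following hold.
\begin{enumerate}
\item If $|w-w'|_\infty\le\frac18$, then
$$\ip{\Psi_I(w)}{\Psi_I(w')}=g_{n_I}(w+c_I,w'+c_I)\,e^{\varphi_I(w,w')},$$
where $\varphi_I$ is bounded by $\eta$ and is $\eta$-Lipschitz.
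\item If $\tn{w-w'}\ge\frac1{10}$, then $|\ip{\Psi_I(w)}{\Psi_I(w')}|\le e^{-n_I/100}$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:theta}(3) at each site. Since $\omega(w+a,w'+a)$ is affine in $a$, the factors $g_N$ multiply to $g_{n_I}(w+c_I,w'+c_I)$. By \eqref{eq:fourier}, the remaining factor is the exponential of
$$\varphi_I=\sum_{\lambda\ne0}a_\lambda e^{2\pi iN\lambda\cdot\zeta}\sum_{j\in I}e^{2\pi ijN\lambda\cdot\tau^\perp}.$$
The inner sum is at most $C(N|\lambda|)^C$, whatever $I$ is, because $\tau$ is Diophantine. Also $|e^{2\pi iN\lambda\cdot\zeta}|\le e^{\pi N|\lambda|_1/8}$, as $|\operatorname{Im}\zeta|_\infty\le\frac1{16}$. So $\varphi_I$ and its first derivatives tend to $0$ uniformly as $N\to\infty$.

In case (2) each site contributes at most $Ce^{-\pi N/200}$, which is less than $e^{-N/100}$ for large $N$.
\end{proof}

We shall turn such estimates into norm estimates as follows. Let $X$ be an operator on $\CC^n$, where $n=n_I$, and call $K(w,w')=\ip{f_I(w)}{Xf_I(w')}$ its \emph{kernel}. Suppose that
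\begin{equation}\label{eq:schur}
|K(w,w')|\le
\begin{cases}
a\,e^{-\pi n|w-w'|^2/2}&\text{if }|w-w'|_\infty\le\frac19,\\
b&\text{if }\tn{w-w'}\ge\frac19.
\end{cases}
\end{equation}
The function $|K|$ is periodic in each variable. So Lemma \ref{lem:theta}(1) and Schur's test give $\|X\|\le2a+nb$.

The kernel of $Y_I:=B_I^*B_I$ is $\ip{\Psi_I(w)}{\Psi_I(w')}$, and the kernel of the identity is given by Lemma \ref{lem:theta}(3). Taking $X=Y_I-1$, we obtain
\begin{equation}\label{eq:isom}
\sup_I\|Y_I-1\|\longrightarrow0\qquad(N\to\infty).
\end{equation}
In particular, for large $N$ every $B_I$ is a bijection onto $G_I$.

\subsection{The gap on an interval}

We use a recursion on angles between ground spaces, of the type developed in \cite{Na}. Recall that for orthogonal projections $A,A'$, not both zero,
\begin{equation}\label{eq:twoproj}
\|A+A'\|=1+\|AA'\|,\qquad\|(AA')^m\|=\|AA'\|^{2m-1}.
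\end{equation}

\begin{lem}\label{lem:angle}
Let $M\ge4$ be even, and let $N$ be sufficiently large. For any consecutive intervals $I_1,\dots,I_M$ of equal length, with union $I$,
$$\sum_{i<M}(1-P_{I_i\cup I_{i+1}})\ge\frac2{M^2}(1-P_I).$$
\end{lem}

\begin{proof}
Let $n=n_{I_1}\ge N$. In this proof, constants depend only on $M$. We first prove an estimate in $(\CC^n)^{\otimes M}$, and then transfer it by the maps $B_{I_i}$.

\emph{Step 1: projecting a product vector.} Put $u_i(w)=e^{\pi in\omega(w,c_{I_i})}f_{I_i}(w)$. By Lemma \ref{lem:theta}(3),
\begin{equation}\label{eq:flat}
\ip{u_i(w)}{u_i(w')}=g_n(w,w')+O(e^{-cn})\qquad\text{if }|w-w'|_\infty\le\tfrac34,
\end{equation}
and always $|\ip{u_i(w)}{u_i(w')}|\le Ce^{-\pi n\tn{w-w'}^2/2}$.

For a set $S$ of consecutive indices, let $Q_S$ be the projection onto the span of the vectors $\bigotimes_{i\in S}u_i(w)$, $w\in\RR^2$. Let $I_S$ be the union of the $I_i$, $i\in S$. The span is the range of $\Lambda=(\bigotimes_{i\in S}B_{I_i})^{-1}B_{I_S}$, and $\Lambda^*\Lambda\ge\frac12$ by \eqref{eq:isom}. Thus $Q_S\le2\Lambda\Lambda^*$, and Lemma \ref{lem:theta}(1) gives
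\begin{equation}\label{eq:frame}
\|Q_S\xi\|^2\le2Mn\,\sup_w\Big|\Big\langle\bigotimes_{i\in S}u_i(w),\xi\Big\rangle\Big|^2.
\end{equation}

Let $\rho=1/(12M)$, and take points $w_i\in\RR^2$, $i\in S$. If two of them satisfy $\tn{w_i-w_j}\ge\rho$, then \eqref{eq:frame} shows that
\begin{equation}\label{eq:far}
Q_S\bigotimes_{i\in S}u_i(w_i)=O(e^{-cn}).
\end{equation}
If instead the points have diameter at most $\frac14$ in the maximum norm, and mean $\bar w$, then
\begin{equation}\label{eq:near}
Q_S\bigotimes_{i\in S}u_i(w_i)=\mu\bigotimes_{i\in S}u_i(\bar w)+O(e^{-cn}),\qquad
\mu=e^{-\frac{\pi n}2\sum|w_i-\bar w|^2}.
\end{equation}
To see this, apply \eqref{eq:frame} to $\xi=\bigotimes u_i(w_i)-\mu\bigotimes u_i(\bar w)$. By periodicity it suffices to take $w\in\bar w+[-\frac12,\frac12]^2$. Now use \eqref{eq:flat} and the identity $\prod_ig_n(w,w_i)=\mu\,g_n(w,\bar w)^{|S|}$.

\emph{Step 2: alternating projections.} Put
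$$Q_o=Q_{\{1,2\}}Q_{\{3,4\}}\cdots,\qquad Q_e=Q_{\{2,3\}}Q_{\{4,5\}}\cdots,\qquad Q=Q_{\{1,\dots,M\}}.$$
Let $p_o,p_e,p$ be the orthogonal projections of $(\RR^2)^M$ which average the coordinates over the corresponding sets of indices. The operator $2-p_o-p_e$ is half the Laplacian of a path with $M$ vertices. Its least positive eigenvalue is $1-\sigma$, where $\sigma=\cos(\pi/M)$. By \eqref{eq:twoproj}, $\|(p_ep_o)^m-p\|=\sigma^{2m-1}$.

For $\mathbf w=(w_1,\dots,w_M)$ let $U(\mathbf w)=\bigotimes_iu_i(w_i)$. We claim that for $m\ge1$,
\begin{equation}\label{eq:iterate}
\big\|\big((Q_eQ_o)^m-Q\big)U(\mathbf w)\big\|\le Cn\sigma^{2m-1}+Cme^{-cn}.
\end{equation}

Suppose first that $\tn{w_i-w_{i+1}}>3\rho$ for some $i$. Then $QU(\mathbf w)=O(e^{-cn})$ by \eqref{eq:far}. The same holds for $Q_oU(\mathbf w)$ if one of the pairs in $Q_o$ is at distance at least $\rho$ on the torus. Otherwise $i$ is even, and by \eqref{eq:near} applying $Q_o$ moves each point by at most $\rho/2$. Then \eqref{eq:far} applies to $Q_e$. In all these cases \eqref{eq:iterate} holds.

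In the remaining case we may translate the $w_i$ by integer vectors so that their diameter is at most $\frac14$. Averaging preserves this property. Put $\mathbf w'=(p_ep_o)^m\mathbf w$. By repeated use of \eqref{eq:near} and Pythagoras' theorem,
\begin{align*}
(Q_eQ_o)^mU(\mathbf w)&=e^{-\frac{\pi n}2(|\mathbf w|^2-|\mathbf w'|^2)}U(\mathbf w')+O(me^{-cn}),\\
QU(\mathbf w)&=e^{-\frac{\pi n}2(|\mathbf w|^2-|p\mathbf w|^2)}U(p\mathbf w)+O(e^{-cn}).
\end{align*}
Let $t=|\mathbf w'-p\mathbf w|$, so that $t\le C\sigma^{2m-1}$ and $|\mathbf w'|^2=|p\mathbf w|^2+t^2$. The two coefficients are at most $1$ and differ by at most $\pi nt^2/2$. Since $\mathbf w'$ and $p\mathbf w$ have the same mean, the phases in \eqref{eq:flat} cancel, and
$$\ip{U(p\mathbf w)}{U(\mathbf w')}=e^{-\pi nt^2/2}+O(e^{-cn}).$$
This proves \eqref{eq:iterate}.

By Lemma \ref{lem:theta}(1), any operator $X$ satisfies $\|X\|^2\le\operatorname{tr}X^*X\le n^M\sup_{\mathbf w}\|XU(\mathbf w)\|^2$. Take $m=\lceil\sqrt n\,\rceil$, and apply \eqref{eq:twoproj} to $Q_e-Q$ and $Q_o-Q$. For large $n$ we get
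$$\|Q_eQ_o-Q\|^{2m-1}\le Cn^{M/2+1}\sigma^{2m-1}.$$
Hence $\|Q_eQ_o-Q\|\le\sigma+o(1)$ as $N\to\infty$, uniformly in the intervals.

\emph{Step 3: transfer.} Let $P_o$ and $P_e$ be the products of the commuting projections $P_{I_i\cup I_{i+1}}$ over odd and even $i$, respectively. The sum in the lemma is at least $2-P_o-P_e$. The space $\mathcal G=\bigotimes_iG_{I_i}$ is invariant under $P_o,P_e,P_I$. On $\mathcal G^\perp$ we have $P_o=0$, so the lemma holds there.

The map $\bigotimes_iB_{I_i}$ takes the ranges of $Q_o,Q_e,Q$ onto those of $P_o,P_e,P_I$ in $\mathcal G$. By \eqref{eq:isom}, it is within $o(1)$ of a unitary onto $\mathcal G$. So on $\mathcal G$,
$$\|P_eP_o-P_I\|\le\sigma+o(1)\le1-2/M^2,$$
because $\sigma\le1-4/M^2$. By \eqref{eq:twoproj}, $2-P_o-P_e\ge2M^{-2}(1-P_I)$.
\end{proof}

Write $H_I$ for the sum of the terms $h_{j,j+1}$ inside $I$, and put $\ell_r=(M/2)^r$. We claim that
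$$H_I\ge M^{-2r}(1-P_I)\qquad\text{when }|I|=2\ell_r.$$
For $r=0$ this is the definition of $h$. An interval of length $2\ell_{r+1}$ consists of $M$ intervals $I_i$ of length $\ell_r$, and $H_I\ge\frac12\sum_iH_{I_i\cup I_{i+1}}$. So the claim follows by induction from Lemma \ref{lem:angle}.

Given $\kappa>2$, fix $M$ with $(M/2)^\kappa\ge M^2$. For all large $N$ we then have
\begin{equation}\label{eq:open}
H_I\ge\ell_r^{-\kappa}(1-P_I)\qquad\text{when }|I|=2\ell_r.
\end{equation}

\subsection{The energy on a ring}

Let $y_I$ be the second coordinate of $c_I$, and let $s_I=(1/n_I,0)$. On the sites of $I$ define
$$T_I=e^{-2\pi iy_I}\big(B_IWB_I^{-1}P_I+1-P_I\big).$$
By Lemma \ref{lem:theta}(2),
\begin{equation}\label{eq:T}
T_I^{\pm1}\Psi_I(w)=e^{\pm\pi i(y-y_I)}\Psi_I(w\pm s_I).
\end{equation}
If the sites of $I+L$ are identified with those of $I$, then $B_{I+L}=B_I$. Therefore
\begin{equation}\label{eq:holonomy}
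T_{I+L}=e^{-2\pi iL\theta}\,T_I.
\end{equation}

\begin{lem}\label{lem:T}
For large $N$ and every $I$ we have $\|T_I^{\pm1}\|\le1+C/n_I$. If $I$ and $J$ are adjacent and $P=P_{I\cup J}$, then
$$\|P\,T_IT_J^{-1}P-P\|\le C/\min(n_I,n_J).$$
\end{lem}

\begin{proof}
Take $N\ge100$, so that a shift by $s_I$ or $s_J$ carries the two regions in \eqref{eq:schur} into the corresponding regions of Lemma \ref{lem:overlap}.

The kernel of $W^*Y_IW$ is $e^{\pi i(y'-y)}\ip{\Psi_I(w+s_I)}{\Psi_I(w'+s_I)}$. Shifting both arguments of $g_{n_I}$ by $s_I$ multiplies it by $e^{\pi i(y-y')}$, which cancels the prefactor. The function $\varphi_I$ changes by $O(1/n_I)$. So \eqref{eq:schur} gives $\|W^*Y_IW-Y_I\|\le C/n_I$. Since $Y_I\ge\frac12$, the first claim follows.

For the second claim, a direct calculation gives
$$\frac{g_{n_I}(w+c_I,\,w'+c_I\pm s_I)}{g_{n_I}(w+c_I,\,w'+c_I)}
=\exp\Big(\mp\pi(x'-x)\pm\pi i(y+y_I)-\frac\pi{2n_I}\Big).$$
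Use the upper sign for $I$ and the lower sign for $J$, and include the phases from \eqref{eq:T}. Everything cancels except $-\pi/(2n_I)-\pi/(2n_J)$. Hence, for $|w-w'|_\infty\le\frac19$,
$$\ip{\Psi_{I\cup J}(w)}{T_IT_J^{-1}\Psi_{I\cup J}(w')}
=\Big(1+O\Big(\frac1{\min(n_I,n_J)}\Big)\Big)\ip{\Psi_{I\cup J}(w)}{\Psi_{I\cup J}(w')}.$$
For $\tn{w-w'}\ge\frac19$, both inner products have modulus at most $e^{-(n_I+n_J)/100}$. Now apply \eqref{eq:schur} to $B_{I\cup J}^*(T_IT_J^{-1}-1)B_{I\cup J}$, and use \eqref{eq:isom}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ring}]
Let $A$ be a large constant, and let $\ell$ be the least $\ell_r$ with $\ell_r\ge A\sqrt L/\delta$. Then $\ell\le MA\sqrt L/\delta=o(L)$.

Divide the ring into an even number $R$ of consecutive intervals $I_1,\dots,I_R$, with lengths between $\ell/2$ and $\ell$. Put $I_{R+1}=I_1+L$, and
$$P_i=P_{I_i\cup I_{i+1}},\qquad Z_i=T_{I_i}T_{I_{i+1}}^{-1}.$$
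Let $\psi$ be a unit ground state, with energy $E$. The set $I_i\cup I_{i+1}$ lies in the interval of length $2\ell$ that starts where $I_i$ starts. Each bond lies in at most four of these intervals. So \eqref{eq:open} gives
\begin{equation}\label{eq:defects}
\sum_i\|(1-P_i)\psi\|^2\le4\ell^\kappa E.
\end{equation}

Let $Z_o$ and $\Pi_o$ be the products of the $Z_i$ and of the $P_i$ over odd $i$. Their factors act on disjoint sets of sites. Since $R/\ell\le2L/\ell^2\le2\delta^2/A^2$, Lemma \ref{lem:T} gives
$$\|Z_o\|\le1+C\delta^2/A^2,\qquad\|\Pi_oZ_o\Pi_o-\Pi_o\|\le C\delta^2/A^2,$$
with $C$ independent of $A$. Expanding the square, we get $\|(Z_o-1)\Pi_o\psi\|\le C\delta/A$. By \eqref{eq:defects}, $\|(1-\Pi_o)\psi\|^2\le4\ell^\kappa E$. Hence
$$\|(Z_o-1)\psi\|\le C\delta/A+C\sqrt{\ell^\kappa E}.$$
The same holds for the product $Z_e$ over even $i$.

The operators $T_{I_i}$ commute, so \eqref{eq:holonomy} gives $Z_oZ_e=e^{2\pi iL\theta}$. Therefore
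$$\delta\le\|(Z_oZ_e-1)\psi\|\le C\delta/A+C\sqrt{\ell^\kappa E}.$$
Choose $A\ge2C$. Then $E\ge c\,\delta^2\ell^{-\kappa}\ge c'\delta^{2+\kappa}L^{-\kappa/2}$.
\end{proof}

\subsection{Completing the construction}

We need a classical fact. For $K\ge1$ let $\varrho=2^{1/(K+1)}$ and $\Theta_K=(\varrho,\varrho^2,\dots,\varrho^K)$. Then
\begin{equation}\label{eq:perron}
\tn{s\Theta_K}\ge c\,s^{-1/K}\qquad(s\ge1).
\end{equation}
Indeed, let $p_j$ be the integer nearest to $s\varrho^j$. The algebraic integer $\sum_{j=0}^Kp_j\varrho^{K-j}$ is non-zero and is $O(s)$. Each of its $K$ other conjugates is $O(\tn{s\Theta_K})$, and its norm has absolute value at least $1$.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Fix $k\ge1$ and $\beta\in\RR^k\setminus\mathbb Q^k$. Choose $\kappa>2$ and $K\ge5$ with
$$\kappa/2+(2+\kappa)/K\le1+2/k.$$
The vectors $\tau_j=(\sqrt3,\varrho^j)$, $1\le j\le K$, are Diophantine by Liouville's inequality. Take $N$ so large that Proposition \ref{prop:ring} applies to all of them. The site space is
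$$V=\CC|0\rangle\oplus\big((\CC^N)^{\otimes K}\otimes(\CC^2)^{\otimes k}\big).$$
Call a site \emph{empty} or \emph{occupied} according to the summand. The interaction is as follows.
\begin{itemize}
\item Between two empty sites it is zero.
\item Between two occupied sites it is the sum of the $K$ theta interactions with parameters $(N,\tau_j)$ and the $k$ interactions $f$ of \S\ref{ss:ferro} with $b=\beta_1,\dots,\beta_k$. Each acts on its own tensor factor.
\item At an occupied site whose left (right) neighbor is empty, it is the sum of the left (right) boundary terms of \S\ref{ss:ferro}.
\end{itemize}

The Hamiltonian preserves the set of occupied sites. The empty ring has energy zero. If all sites are occupied, then \eqref{eq:perron} and Proposition \ref{prop:ring}, applied to a suitable $j$, show that the energy is at least $cL^{-1-2/k}$ for large $L$.

In every other sector the occupied sites form intervals which do not interact. The theta terms can all be made to vanish on an interval. By Lemma \ref{lem:ferro}, an interval of length $s$ thus has least energy of order $\tn{s\beta}^2/s$, which is positive. So the interaction has a vacuum, and for large $L$,
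\begin{equation}\label{eq:gap1}
c\min\{\Delta_L,\,L^{-1-2/k}\}\le\gamma_L\le C\Delta_L,\qquad
\Delta_L:=\min_{1\le s<L}\frac{\tn{s\beta}^2}s.
\end{equation}

For (1), take $\beta=\Theta_k$. Then $\Delta_L\ge cL^{-1-2/k}$ by \eqref{eq:perron}. Dirichlet's theorem gives $s<L$ with $\tn{s\beta}\le CL^{-1/k}$, and \eqref{eq:perron} forces $s\ge cL$. Hence $\Delta_L\le CL^{-1-2/k}$.

For (2), choose $k$ with $1+2/k\le z$. By a theorem of Jarn\'\i k \cite{Ja}, for every $\nu\in[1/k,\infty]$ there is $\beta\in\RR^k\setminus\mathbb Q^k$ with
$$\limsup_{s\to\infty}\frac{\log(1/\tn{s\beta})}{\log s}=\nu.$$
Take $\nu=(z-1)/2$. Then \eqref{eq:gap1} gives $\overline z=1+2\nu=z$.
\end{proof}

\section{An arithmetical characterization in higher dimensions}\label{sec:high}

\subsection{Statement of the theorem}

We use the second level of the hierarchy of Zheng and Weihrauch \cite{ZW}. A real number belongs to $\Pi_2$, $\Sigma_2$ or $\Delta_2$ if and only if it is, respectively, the upper limit, the lower limit or the limit of a computable sequence of rationals.

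\begin{thm}\label{thm:high}
Let $d\ge2$, and consider frustration-free interactions on $\ZZ^d$ with algebraic matrix entries.
\begin{enumerate}
\item Their finite upper dynamical exponents form the set $[0,\infty)\cap\Pi_2$.
\item Their finite lower dynamical exponents form the set $[0,\infty)\cap\Sigma_2$.
\item Their finite dynamical exponents form the set $[0,\infty)\cap\Delta_2$.
\end{enumerate}
Each value is attained by an interaction with integer entries and a vacuum. For rational $z>0$ one can moreover arrange that $\gamma_L\asymp L^{-z}$.
\end{thm}

\subsection{The arithmetical restrictions}

The characteristic polynomial of $H_L$ can be computed exactly from $L$, and so can its least positive root. Hence there is a computable sequence of rationals which differs from $\log(1/\gamma_L)/\log L$ by at most $1/L$. Together with Lemma \ref{lem:inv}, this gives one inclusion in each of (1)--(3).

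\subsection{Squares which compute}

For the converse we may take $d=2$. We shall place the particle of \S\ref{ss:particle} on a very short segment inside each droplet, and let a computation choose the length of the segment.

Suppose that a one-tape Turing machine, given $s$ in binary, writes a word $1^{m(s)}$ with $m(s)\ge1$ and halts. Call $s$ \emph{admissible} if this takes fewer than $s$ steps. The next lemma is a variant of Kari's finite tilings \cite{Ka}.

\begin{lem}\label{lem:tiles}
There are nearest-neighbor rules on a finite alphabet, with a blank symbol and a set of non-blank \emph{marked} symbols, such that on $(\ZZ/L\ZZ)^2$:
\begin{enumerate}
\item In a valid configuration, each connected component of non-blank cells is a square of admissible side $s<L$. Its marked cells form one horizontal segment of length $m(s)$.
\item The blank configuration is valid. For each admissible $s<L$, some valid configuration has just one square, of side $s$.
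\end{enumerate}
\end{lem}

\begin{proof}
Each non-blank cell carries the following layers.

\emph{Sides.} A cell records which of its four neighbors are blank. Horizontally adjacent non-blank cells must agree about their upper and lower neighbors. Vertically adjacent ones must agree about their left and right neighbors. After lifting to $\ZZ^2$, every component is then a product of two intervals. By periodicity, each of these is $\ZZ$ or has length less than $L$.

\emph{An aperiodic layer.} A cell carries a tile of Robinson's set \cite{Ro}, which tiles the plane but not periodically. Adjacent tiles must match. This excludes the component $\ZZ^2$ and allows every square.

\emph{A diagonal.} A cell carries a sign in $\{+,0,-\}$. The allowed pairs, read from left to right or from top to bottom, are $++$, $+0$, $0-$ and $--$. The left and top sides carry $+$ and the other two sides carry $-$, except that the lower left and upper right corners carry $0$. A $0$ at $(x,y)$ forces a $0$ at $(x+1,y+1)$ if that cell is in the component. An infinite strip contains a $0$, and its diagonal would reach a side away from a corner. So strips are excluded, and rectangles are squares.

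\emph{A counter.} The bottom row holds the number $1$ in binary, starting at the left side and padded with empty digits. Each row holds the number below it plus one, with carries passed horizontally. So the top row holds $s$.

\emph{The computation.} The rows, read downwards, are successive configurations of the machine, in the usual encoding by tiles \cite{Ro}. The top row is the initial configuration on the input supplied by the counter. A halting configuration repeats itself, and the bottom row must be halting. The marked cells are those holding $1$ in the bottom row of this layer.
\end{proof}

\subsection{Completing the construction}

Give each marked cell one more symbol from $\{\triangleright,\bullet,\triangleleft\}$. Horizontally adjacent marked cells must read $\triangleright\triangleright$, $\triangleright\bullet$, $\bullet\triangleleft$ or $\triangleleft\triangleleft$. A marked segment may not begin with $\triangleleft$ or end with $\triangleright$. These are nearest-neighbor rules, and they force exactly one $\bullet$ in each segment.

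Let $V$ have the enlarged alphabet as an orthonormal basis. Both $h^{(1)}$ and $h^{(2)}$ include the projection onto the pairs of symbols which break a rule. To $h^{(1)}$ we add the projection onto the pairs in which $\bullet$ is followed by an unmarked cell. We also add, for all marked symbols $a,b$, the operator $|\chi_{ab}\rangle\langle\chi_{ab}|$, where
$$\chi_{ab}=|a\bullet,\,b\triangleleft\rangle-2\,|a\triangleright,\,b\bullet\rangle.$$

Moving $\bullet$ along its segment preserves validity. So the span of the valid configurations is invariant under $H_L$, and $H_L\ge1$ on its orthogonal complement. On this span, $H_L$ is a direct sum over the valid configurations of Lemma \ref{lem:tiles}. Each summand is a sum of independent copies of \eqref{eq:form}, one for each square. Thus the blank state is the only ground state. Once some $s<L$ is admissible, \eqref{eq:particle} gives
\begin{equation}\label{eq:gap2}
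\gamma_L\asymp4^{-m^*(L)},\qquad m^*(L)=\max\{m(s): s<L\text{ admissible}\}.
\end{equation}
For rational $z>0$, the choice $m(s)=1+\lfloor z\lfloor\log_2s\rfloor/2\rfloor$ gives $\gamma_L\asymp L^{-z}$.

Now let $(r_i)$ be any computable sequence of non-negative rationals. Take a machine which prints $r_1,r_2,\dots$, idling so that the step $t_i$ at which it finishes printing $r_i$ satisfies
$$t_i\ge r_i,\qquad t_{i+1}\ge i(1+r_1+\dots+r_i)\,t_i.$$
Given $s$, put $t=\lfloor\log_2s\rfloor$. Let $r$ be the last number printed within $t$ steps, or $0$ if there is none, and put $m(s)=1+\lfloor rt/2\rfloor$. This can be computed and written out in time polynomial in $t$, so all large $s$ are admissible.

Let $L$ be large, with $t=\lfloor\log_2(L-1)\rfloor$ in $[t_i,t_{i+1})$. Then
$$r_it\le2m^*(L)\le2+\max_{j\le i}\ r_j\min(t,t_{j+1}).$$
By \eqref{eq:gap2}, it follows that $\overline z=\limsup r_i$ and $\underline z\ge\liminf r_i$. When $t=t_{i+1}-1$, the terms with $j<i$ are at most $t_{i+1}/i$. Hence $\underline z=\liminf r_i$.

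Every non-negative member of $\Pi_2$, $\Sigma_2$ or $\Delta_2$ comes from such a sequence, since negative terms can be replaced by $0$. This completes the proof of Theorem \ref{thm:high}.

\section{Further remarks}

\subsection{The spectrum above the vacuum}
In our examples with positive exponent, single droplets have arbitrarily small positive energy. On a large torus one can place many separate copies of the same droplet. So the spectrum of $H_L$ becomes dense in $[0,\infty)$, and the models are gapless in the strong sense as well. By Lemma \ref{lem:inv}, the interactions may be replaced by projections.

\subsection{Comparison with the known bounds}
The finite-size criteria of \cite{GM,An,LL} bound the gap of a box with free boundary, and our results do not conflict with them. The theorem of \cite{MSW2} assumes slowly decaying ground-state correlations, while our ground states are product states. The theorem of \cite{MSW1} concerns two-dimensional site spaces. Ours are large, and we have not tried to reduce them.

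\subsection{What remains in dimension one}
Theorem \ref{thm:one} falls short of a classification. We do not know whether a chain can have upper exponent in $(0,1]$, or whether every $z\in(1,2)$ occurs as an exact exponent. Our method cannot go below $1$, because a product state which absorbs the mismatch $L\tau$ evenly around the ring has energy $O(1/L)$. We also make no claim that the one-dimensional interactions have algebraic entries.

\begin{thebibliography}{MSW2}

\bibitem[An]{An} A. Anshu, \emph{Improved local spectral gap thresholds for lattices of finite size}, Phys. Rev. B 101 (2020), 165104.

\bibitem[ATV]{ATV} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift I, Birkh\"auser, 1990, 33--85.

\bibitem[Ba]{Ba} R. J. Baxter, \emph{Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain. I. Some fundamental eigenvectors}, Ann. Physics 76 (1973), 1--24.

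\bibitem[BG]{BG} S. Bravyi and D. Gosset, \emph{Gapped and gapless phases of frustration-free spin-1/2 chains}, J. Math. Phys. 56 (2015), 061902.

\bibitem[CPW]{CPW} T. Cubitt, D. P\'erez-Garc\'\i a and M. Wolf, \emph{Undecidability of the spectral gap}, Nature 528 (2015), 207--211.

\bibitem[GH]{GH} D. Gosset and Y. Huang, \emph{Correlation length versus gap in frustration-free systems}, Phys. Rev. Lett. 116 (2016), 097202.

\bibitem[GM]{GM} D. Gosset and E. Mozgunov, \emph{Local gap threshold for frustration-free spin systems}, J. Math. Phys. 57 (2016), 091901.

\bibitem[GI]{GI} D. Gottesman and S. Irani, \emph{The quantum and classical complexity of translationally invariant tiling and Hamiltonian problems}, arXiv:0905.2419.

\bibitem[HM]{HM} M. Hochman and T. Meyerovitch, \emph{A characterization of the entropies of multidimensional shifts of finite type}, Ann. of Math. 171 (2010), 2011--2038.

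\bibitem[Ja]{Ja} V. Jarn\'\i k, \emph{\"Uber die simultanen diophantischen Approximationen}, Math. Z. 33 (1931), 505--543.

\bibitem[Ka]{Ka} J. Kari, \emph{Reversibility and surjectivity problems of cellular automata}, J. Comput. System Sci. 48 (1994), 149--182.

\bibitem[Kn]{Kn} S. Knabe, \emph{Energy gaps and elementary excitations for certain VBS-quantum antiferromagnets}, J. Stat. Phys. 52 (1988), 627--638.

\bibitem[LL]{LL} M. Lemm and A. Lucia, \emph{On the critical finite-size gap scaling for frustration-free Hamiltonians}, arXiv:2409.09685.

\bibitem[MSW1]{MSW1} R. Masaoka, T. Soejima and H. Watanabe, \emph{Quadratic dispersion relations in gapless frustration-free systems}, arXiv:2406.06414.

\bibitem[MSW2]{MSW2} R. Masaoka, T. Soejima and H. Watanabe, \emph{Rigorous lower bound on dynamical exponents in gapless frustration-free systems}, arXiv:2406.06415.

\bibitem[Me]{Me} T. Meyerovitch, \emph{Growth-type invariants for $\ZZ^d$ subshifts of finite type and arithmetical classes of real numbers}, Invent. Math. 184 (2011), 567--589.

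\bibitem[Na]{Na} B. Nachtergaele, \emph{The spectral gap for some spin chains with discrete symmetry breaking}, Comm. Math. Phys. 175 (1996), 565--606.

\bibitem[Ro]{Ro} R. M. Robinson, \emph{Undecidability and nonperiodicity for tilings of the plane}, Invent. Math. 12 (1971), 177--209.

\bibitem[ZW]{ZW} X. Zheng and K. Weihrauch, \emph{The arithmetical hierarchy of real numbers}, Math. Log. Q. 47 (2001), 51--65.

\end{thebibliography}

\end{document}
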